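# Configuration spaces, and coherence for sylleptic and $n$-tuply monoidal higher categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the free $n$-tuply monoidal bicategory on an arbitrary bicategory is described by configurations of points in $\mathbb R^n$, for every $n$. For $n=3$ this is a coherence theorem for sylleptic monoidal bicategories, in which parallel constraint 2-cells are classified by one integer for each pair of strands. The proof rests on a presentation of the little cubes operad which gives the corresponding theorem, with finitely many axioms, in every categorical dimension.

## 1. Introduction

A monoidal category can be commutative in two ways, braided or symmetric. The free examples are given by the braid groups and the symmetric groups, which are the fundamental groups of configuration spaces in $\mathbb R^2$ and $\mathbb R^3$. For bicategories there are three kinds of commutativity. Braidings were introduced by Kapranov and Voevodsky [KV] and revised in [BN, Cr], and syllepses and symmetries were studied in [DS, Cr]. Following [BD], we call monoidal, braided, sylleptic and symmetric monoidal bicategories *$n$-tuply monoidal*, for $n=1,2,3$ and $n\ge4$ respectively.

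Gurski [G1] proved that the free braided monoidal bicategory on a set $S$ is the fundamental 2-groupoid of the space of $S$-labelled configurations in the plane. Gurski and Osorno [GO] treated the symmetric case. Gurski's proof uses the Carter–Saito classification of surface braids, and his introduction names two extensions which that method does not reach. One is to replace $\mathbb R^2$ by $\mathbb R^3$, where he suggests that sylleptic monoidal bicategories should appear. The other is to replace the fundamental 2-groupoid by the fundamental $m$-groupoid. We carry out both, and we remove the restriction that the generators form a set.

Our result for bicategories (Theorem 13) is that, for every $n$ and every bicategory $X$, the free $n$-tuply monoidal bicategory on $X$ is
$$\coprod_{k\ge0}\big(\Pi_2\,\mathrm{Config}(k,\mathbb R^n)\times X^k\big)/\Sigma_k .$$
In the braided and symmetric cases, parallel constraint 2-cells are always equal. In the sylleptic case they are not, and Theorem 14 says exactly when they are: one counts, with signs, how often the syllepsis is applied to each pair of strands.

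Both results come from a statement that holds in all dimensions. To each sequence $T=(a_1,\dots,a_{k-1})$ of integers between $1$ and $n$, not all equal to $1$, we associate an explicit finite complex $\partial_T$ built from earlier structure cells. We prove that $\partial_T$ is a homotopy sphere of dimension $\sum a_p-2$, and that filling these spheres turns the associative operad into the little $n$-cubes operad (Theorem 8). The first few spheres are precisely the data and axioms for a braiding, a syllepsis and a symmetry. The remaining ones give a finite definition of an $n$-tuply monoidal structure on a monoidal $m$-category, together with its coherence theorem (Theorem 15). No axioms involving the unit are needed in any dimension.

The closest earlier work is the following. Stenzel [St] has recently shown that equivalence classes of braided, sylleptic and symmetric monoidal bicategories, and of their morphisms, are in bijection with those of $E_2$-, $E_3$- and $E_\infty$-algebras in bicategories. Here we compare the operads themselves, and determine the objects presented by the algebraic generators and relations. The idea of indexing coherence data by the cells of Fox and Neuwirth [FN] is due to Getzler and Jones [GJ]. Batanin [Ba] proved that the closures of these cells in the Fulton–MacPherson compactification give complete coherence conditions for $E_n$-spaces without nullary operations. Theorem 8 is a combinatorial, strictly associative and unital counterpart of his theorem. Its essential extra feature is that *any* attaching maps of degree $\pm1$ will do, which is what lets us recognise the algebraic axioms. The comparison with little cubes follows Berger's method [Be], and the unit is handled by a theorem of Lurie [Lu].

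Section 2 collects background. Section 3 constructs the cell operads. Section 4 identifies their fundamental 2-groupoids with the operads defined by the bicategorical axioms. Section 5 proves coherence for bicategories, and Section 6 treats higher dimensions.

Throughout, $n\ge1$ is finite. Functors and transformations between bicategories are weak unless called strict, and 2-categories and 2-functors are strict.

## 2. Background

This section fixes notation and states the published results that we use.

### 2.1 Operads and complete graphs

Operads are symmetric, have one colour, and may have nullary operations. We index them by finite sets $J$ and write $E(k)$ for $E(\{1,\dots,k\})$. The operad $E^{\mathrm{nu}}$ is $E$ with its nullary operations removed. We write $\mathcal A$ for the operad of monoids, $\mathcal C_n$ for the little $n$-cubes operad, and $\mathrm{Map}$ for derived mapping spaces. Attaching a free cell to a $\Sigma$-cofibrant operad is a homotopy pushout, by relative left properness [HRY, Theorem 3.1.10].

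Order $L=\{0,\pm1,\dots,\pm n\}$ by declaring $p\le q$ if $p=q$ or $|p|<|q|$. A *labelling* of $J$ is an antisymmetric function $g:J\times J\to L$. Labellings are ordered pointwise.

**Definition.** $\mathcal K_n(J)$ is the poset of labellings for which the relation $g(i,j)>0$ is a strict linear order.

These posets form the complete graphs operad. When $h$ is substituted for $j\in J$, the new elements keep their labels from $h$ among themselves and inherit the labels of $j$ otherwise. Note that $\mathcal K_1=\mathcal A$.

**Theorem 1** ([Be]; see also [BM]). *The operads $|\mathcal K_n|$ and $\mathcal C_n$ are weakly equivalent.*

**Theorem 2** ([Lu, Theorem 5.4.4.5]; for this form see [HKK, §§1, 2.3]). *For any operad $E$, restriction $\mathrm{Map}(\mathcal C_n,E)\to\mathrm{Map}(\mathcal C_n^{\mathrm{nu}},E)$ is an equivalence onto those components whose binary operation has a two-sided unit up to homotopy in $E(0)$.*

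We also need a standard covering lemma. Let $K$ be a CW complex and $(K_i)$ an increasing family of subcomplexes indexed by a finite poset $I$. Put
$$\widehat K=\bigcup_{i\in I}|I_{\ge i}|\times K_i\ \subset\ |I|\times K,$$
and for an open cell $w$ of $K$ put $I_w=\{i: w\subset K_i\}$.

**Lemma 3.** *If every $I_w$ is contractible, then $\widehat K\to K$ is a homotopy equivalence. If every $K_i$ is contractible, then $\widehat K\to|I|$ is a homotopy equivalence.*

**Proof.** The preimage of $w$ is $|I_w|\times w$, and the preimage of an open simplex $\sigma=(i_0<\dots<i_p)$ is $\sigma\times K_{i_0}$. In each case induct over the skeleta of the target, using the gluing lemma. $\square$

### 2.2 Configuration spaces

Let $\mathrm{Config}(k,\mathbb R^n)$ be the space of $k$-tuples of distinct points. It is equivariantly homotopy equivalent to $\mathcal C_n(k)$. For a set $S$ put $B(k,\mathbb R^n;S)=\mathrm{Config}(k,\mathbb R^n)\times_{\Sigma_k}S^k$.

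We use the Fox–Neuwirth stratification, extended to allow collisions as in [BZ]. For $0\neq v\in\mathbb R^n$, let $\ell(v)=\pm a$, where $v_a$ is the last nonzero coordinate and $\pm$ is its sign. Put $\ell(0)=0$. For $q\ne0$, the set $H_q=\{v:\ell(v)\le q\}$ is a closed half-space of $\mathbb R^{|q|}$.

Let $\mathbb S(J)$ be the sphere of nonconstant maps $x:J\to\mathbb R^n$ modulo translations and positive dilations. Each $x$ has a labelling $\ell_x(i,j)=\ell(x_j-x_i)$. For any labelling $g$ put
$$D_g=\{x\in\mathbb S(J):\ell_x\le g\}.$$

**Definition.** A *face* of $J$ is a labelling of the form $\ell_x$.

A face $F$ amounts to an ordered partition of $J$ into *blocks* $J_1,\dots,J_r$, with $r\ge2$, together with a *sequence* $(a_1,\dots,a_{r-1})$ in $\{1,\dots,n\}$. It vanishes within each block, and
$$F(i,j)=\max(a_p,\dots,a_{q-1})\qquad(i\in J_p,\ j\in J_q,\ p<q).$$
We call $F$ *linear* if every $a_p$ is $1$. A *cut* is a linear face with two blocks.

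**Lemma 4.** *The sets $D_F$ are the closed cells of a regular CW structure on $\mathbb S(J)$, and $\dim D_F=\sum a_p-1$. For $g\in\mathcal K_n(J)$ with $|J|\ge2$, the subcomplex $D_g$ is contractible.*

**Proof.** Take the differences between consecutive blocks as coordinates. Then $\ell_x\le F$ defines the cone $\prod_pH_{a_p}$, and $\ell_x=F$ defines its relative interior. The unit sphere of this cone is a closed ball of the stated dimension.

Next, $D_g$ is the unit sphere of a convex cone. Let $a$ be the least value of $|g(i,j)|$ for $i\neq j$, and let $y$ place the points of $J$ along the $a$th axis in the order given by $g$. Then $y$ lies in the cone and $-y$ does not. So the straight-line homotopy to $y$ avoids the origin and contracts $D_g$. $\square$

### 2.3 Sylleptic and symmetric monoidal bicategories

We use the definition of braiding in [G1, §2.4]. It consists of an adjoint equivalence $R_{A,B}:AB\to BA$ and invertible modifications $R_{(A,B\mid C)}$ and $R_{(A\mid B,C)}$, subject to four axioms. The 2-cells occurring in those axioms are listed in Section 4.1.

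**Definition** ([DS, GO]). A *syllepsis* is an invertible modification $v_{A,B}:R_{B,A}R_{A,B}\Rightarrow1_{AB}$ satisfying the following equations, in which associators and whiskerings are suppressed:
$$v_{AB,C}\circ(R_{(C\mid A,B)}*R_{(A,B\mid C)})=(A\,v_{B,C})\circ(v_{A,C}\,B),\tag{S1}$$
$$v_{A,BC}\circ(R_{(B,C\mid A)}*R_{(A\mid B,C)})=(v_{A,B}\,C)\circ(B\,v_{A,C}).\tag{S2}$$
It is a *symmetry* if in addition
$$1_{R_{A,B}}*v_{A,B}=v_{B,A}*1_{R_{A,B}}.\tag{S3}$$

An $n$-tuply monoidal functor is a monoidal functor which is braided when $n\ge2$, and which also preserves the syllepsis when $n\ge3$. An *$n$-tuply monoidal Gray monoid* is an $n$-tuply monoidal bicategory whose underlying monoidal bicategory is a Gray monoid. We impose no unit conditions on its braiding.

**Theorem 5** ([GPS, G3]; [G2, Theorem 5.1 and Remark 5.3]).

1. *In the free monoidal bicategory on a set, objects with the same underlying string are equivalent, and parallel 1-cells are uniquely isomorphic.*
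2. *An $n$-tuply monoidal structure can be transferred along any biequivalence, which then becomes an $n$-tuply monoidal functor.*
3. *Every $n$-tuply monoidal bicategory has an $n$-tuply monoidal biequivalence to an $n$-tuply monoidal Gray monoid.*

Part 3 is obtained by strictifying the monoidal structure and transferring the braiding, as at the start of [G1, §5]. A syllepsis transfers because a biequivalence is locally fully faithful. None of this uses coherence for braidings.

## 3. Cell operads

This section builds an operad $Q$ from $\mathcal A$ by attaching cells, and proves that it is equivalent to $\mathcal C_n$.

### 3.1 The operad $Q$

**Definition.** A *type* is a sequence $T=(a_1,\dots,a_{k-1})$ in $\{1,\dots,n\}$ with some $a_p\ge2$. Its *arity* is $k$ and its *dimension* is $d(T)=\sum a_p-1$.

We identify $T$ with the face of $\{1,\dots,k\}$ that has blocks $\{1\},\dots,\{k\}$ and sequence $T$. Thus $T\in\mathcal K_n(k)$. List the types by increasing arity, and within each arity by increasing dimension.

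Starting from $\mathcal A$, we attach for each type in turn a free operation
$$e_T:D^{d(T)}\to Q(k)$$
along a cellular map $\phi_T$, to be specified below.

The open cells of $Q(J)$ are then indexed by *words*. A word is a finite, possibly empty, string of factors. Each factor is either a letter from $J$ or a *bracket* $e_T(w_1,\dots,w_k)$ whose arguments are words. Each letter is used exactly once. The cell is the product of the open discs belonging to all the brackets in the word. Call a word *reduced* if it is nonempty and no bracket in it has an empty argument.

A word $w$ has a labelling $\lambda_w\in\mathcal K_n(J)$. Suppose that $i$ is written to the left of $j$.

- If they lie in different factors of some string, then $\lambda_w(i,j)=1$.
- If they lie in arguments $p<q$ of some bracket $e_T$, then $\lambda_w(i,j)=T(p,q)$.

Substitution of words corresponds to composition in $\mathcal K_n$.

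Let $P\subset Q$ be the union of the reduced cells. For $g\in\mathcal K_n(J)$, let $P(g)\subset P(J)$ and $Q(g)\subset Q(J)$ be the unions of the cells with $\lambda_w\le g$.

**Definition.** The *boundary complex* $\partial_T$ is $P(T)$ with the open cell $e_T(1,\dots,k)$ removed. The map $\phi_T$ is *admissible* if it is a cellular homotopy equivalence $S^{d(T)-1}\to\partial_T$.

This is a legitimate recursion. Every bracket in $\partial_T$ either has smaller arity than $T$ or comes from a proper face of $T$, so its type precedes $T$. As long as each $\phi_T$ lands in $\partial_T$, the spaces $P(g)$ and $Q(g)$ are subcomplexes, because composition in $\mathcal K_n$ is monotone. Moreover, $P$ is the operad obtained by attaching the same cells to $\mathcal A^{\mathrm{nu}}$, and each $P(J)$ is a finite complex.

### 3.2 Boundary spheres

**Proposition 6.**

1. *If the attaching maps of all types preceding $T$ are admissible, then $\partial_T\simeq S^{d(T)-1}$. Hence admissible maps can be chosen for all types.*
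2. *If all attaching maps are admissible, then $P(g)$ is contractible for every nonempty $J$ and every $g\in\mathcal K_n(J)$.*

**Proof.** We prove (2), together with the assertion of Step 2 below, by induction on $|J|$. Part (1) is obtained on the way. If $|J|=1$ then $P(g)$ is a point, so let $|J|\ge2$.

A reduced word on $J$ is either a product of at least two factors or a single bracket. A product determines a cut between each pair of consecutive factors. A bracket $e_T(w_1,\dots,w_r)$ determines a nonlinear face, its *root*, whose blocks are the sets of letters of the $w_p$ and whose sequence is $T$. If $\lambda_w\le g$, then the cuts or the root of $w$ are $\le g$.

For a face $F\le g$, let $Y^g_F\subset P(g)$ be the union of

- the brackets whose root is $\le F$, and
- the products having at least one cut $\le F$.

This is a subcomplex. Indeed, every cell in the closure of a product retains its cuts. Every cell in the closure of $e_T(w_1,\dots,w_r)$ has the form $u(u_1,\dots,u_r)$, where $u$ is a cell of $P(T)$ and $u_p$ has the same letters as $w_p$. The root or cuts of $u$ are $\le T$, and so give a root or cuts below the root of the original bracket.

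Write $Y^g_{<F}=\bigcup_{G<F}Y^g_G$. Then
$$P(g)=\bigcup_{F\le g}Y^g_F,\qquad \partial_T=Y^T_{<T}.$$

*Step 1. Let $I$ be either the poset of faces $\le g$, or the poset of faces $<F$ for some nonlinear $F\le g$. Then the cover of $\bigcup_{G\in I}Y^g_G$ by the $Y^g_G$ has every $I_w$ contractible.*

If $w$ is a bracket, its root is the least element of $I_w$.

Suppose that $w$ is a product, and let $C$ be the set of its cuts that lie in $I$. For nonempty $C'\subset C$, let $\Lambda(C')$ be the linear face obtained by making all the cuts in $C'$. On a pair $(i,j)$ it agrees with every cut of $C'$ separating $i$ from $j$, and it is zero if there is no such cut. So for any labelling $h$,
$$\Lambda(C')\le h\iff c\le h\ \text{ for all }c\in C'.$$
It follows that $\Lambda(C')\in I_w$. In the second case we use here that a linear face cannot equal $F$.

Now $G\mapsto\Lambda(\{c\in C:c\le G\})$ is a monotone self-map of $I_w$. It lies below the identity and below the constant map at $\Lambda(C)$. Hence $I_w$ is contractible.

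*Step 2. Every $Y^g_F$ is contractible.*

We induct on $\dim D_F$, for all $g$ at once.

Suppose first that $F$ is linear. Then $Y_F^g$ is the union of the $Y^g_c$, as $c$ runs over the cuts between consecutive blocks of $F$. The intersection over a nonempty set $C'$ of these cuts is the product of the spaces $P(g|_B)$, as $B$ runs over the blocks of $\Lambda(C')$. This is contractible by induction on $|J|$. A finite union of subcomplexes, all of whose intersections are contractible, is contractible.

Now let $F$ be nonlinear, with blocks $J_1,\dots,J_r$ and sequence $T$, and put $d=d(T)$. By Step 1, the inductive hypothesis and Lemmas 3 and 4,
$$Y^g_{<F}\simeq\partial D_F\cong S^{d-1}.$$
The same argument on the set $\{1,\dots,r\}$ gives $\partial_T=Y^T_{<T}\simeq S^{d-1}$. It uses only types preceding $T$, which proves (1).

The space $N=\prod_pP(g|_{J_p})$ is contractible by induction. Pullback along $J\to\{1,\dots,r\}$ is an isomorphism $G\mapsto G'$ from the poset of faces $<T$ to the poset of faces $<F$. Substituting a fixed point of $N$ maps each $Y^T_G$ into $Y^g_{G'}$. By naturality of the two projections in Lemma 3, the resulting map $\partial_T\to Y^g_{<F}$ is a homotopy equivalence.

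The cells of $Y^g_F$ outside $Y^g_{<F}$ are the brackets with root exactly $F$. Therefore
$$Y^g_F=Y^g_{<F}\cup_{S^{d-1}\times N}(D^d\times N),$$
where the gluing map applies $\phi_T$ and then substitutes. Since $\phi_T$ is admissible and $N$ is contractible, the gluing map is a homotopy equivalence. Hence $Y^g_F\simeq D^d\times N$ is contractible.

*Step 3.* Steps 1 and 2 and Lemma 3 give $P(g)\simeq D_g$, which is contractible by Lemma 4. $\square$

Admissibility can be checked by looking at a single cell.

**Lemma 7.** *Suppose that $d=d(T)\ge2$ and that the attaching maps preceding $T$ are admissible. Let $F<T$ be a nonlinear face of dimension $d-1$, and let $\phi:S^{d-1}\to\partial_T$ be cellular. If $\phi$ passes exactly once over one $(d-1)$-cell with root $F$, and over no other cell with that root, then $\phi$ is admissible.*

**Proof.** The face $F$ is maximal among the faces $<T$. So collapsing the union of the other $Y_G^T$ leaves a space of the form $(D^{d-1}\times N)/(S^{d-2}\times N)$, which projects to $S^{d-1}$. The composite of $\phi$ with this map $\partial_T\to S^{d-1}$ has degree $\pm1$. Since $\partial_T\simeq S^{d-1}$, so does $\phi$. $\square$

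**Remark.** The complex $\partial_T$ need not be the boundary of a polytope. For $T=(1,2,1,2,1)$ it is a homotopy 5-sphere containing the 6-cell $e_{(2,2)}(1,3,5)\,e_{(2,2)}(2,4,6)$. This is the phenomenon behind Tamarkin's counterexample to the cell decomposition proposed in [GJ]; see [Ba].

### 3.3 Comparison with little cubes

**Theorem 8.** *For any admissible attaching maps, the operad $Q$ is weakly equivalent to $\mathcal C_n$.*

**Proof.** Apply the construction of Lemma 3 to the covers of $P(J)$ and $Q(J)$ by the $P(g)$ and $Q(g)$. This gives suboperads
$$\widehat P\subset|\mathcal K_n|^{\mathrm{nu}}\times P,\qquad \widehat Q\subset|\mathcal K_n|\times Q,$$
which contain $\mathcal A^{\mathrm{nu}}$ and $\mathcal A$ diagonally. Each $I_w$ has least element $\lambda_w$, so $\widehat P\to P$ and $\widehat Q\to Q$ are weak equivalences. By Proposition 6, so is $\widehat P\to|\mathcal K_n|^{\mathrm{nu}}$.

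Consider the two squares
$$\begin{array}{ccc}\mathcal A^{\mathrm{nu}}&\to&\widehat P\\ \downarrow&&\downarrow\\ \mathcal A&\to&\widehat Q\end{array}
\qquad\qquad
\begin{array}{ccc}\mathcal A^{\mathrm{nu}}&\to&|\mathcal K_n|^{\mathrm{nu}}\\ \downarrow&&\downarrow\\ \mathcal A&\to&|\mathcal K_n|.\end{array}$$
The first is a homotopy pushout, because $P$ and $Q$ are obtained from $\mathcal A^{\mathrm{nu}}$ and $\mathcal A$ by attaching the same free cells.

The second is also a homotopy pushout. To see this, apply Theorems 1 and 2 for $n$ and for $1$. For any $E$, both $\mathrm{Map}(|\mathcal K_n|,E)$ and the homotopy pullback of the other three mapping spaces are identified with the same components of $\mathrm{Map}(|\mathcal K_n|^{\mathrm{nu}},E)$, namely those whose binary operation has a unit up to homotopy.

The projection from the first square to the second is a weak equivalence at three corners, hence at the fourth. Thus $Q\simeq\widehat Q\simeq|\mathcal K_n|\simeq\mathcal C_n$. $\square$

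## 4. Fundamental 2-groupoids

This section shows that the cells of $Q$ of dimension at most three can be taken to be the bicategorical data and axioms.

### 4.1 The axioms as attaching maps

Write $R$, $R_{(-,-\mid-)}$, $R_{(-\mid-,-)}$ and $v$ for the brackets of types $(2)$, $(1,2)$, $(2,1)$ and $(3)$. A word with two $R$-brackets is a square. It represents an interchanger if the brackets are disjoint, and a naturality cell of $R$ if they are nested.

The table lists all types of dimension at most three; for a given $n$ we keep those with entries at most $n$. For each piece of data, the last column gives the cells in its source and target. For each axiom, read in a Gray monoid, it gives the 2-cells on the two sides. Each listed cell occurs once.

| Type | Structure | Cells in the boundary |
|---|---|---|
| $(2)$ | $R_{A,B}$ | $AB$, $BA$ |
| $(1,2)$ | $R_{(A,B\mid C)}$ | $R_{AB,C}$, $AR_{B,C}$, $R_{A,C}B$ |
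| $(2,1)$ | $R_{(A\mid B,C)}$ | $R_{A,BC}$, $R_{A,B}C$, $BR_{A,C}$ |
| $(3)$ | $v_{A,B}$ | $R_{A,B}$, $R_{B,A}$ |
| $(1,1,2)$ | first braiding axiom | $R_{(AB,C\mid D)}$, $R_{(A,BC\mid D)}$, $AR_{(B,C\mid D)}$, $R_{(A,B\mid D)}C$ |
| $(2,1,1)$ | second braiding axiom | $R_{(A\mid B,CD)}$, $R_{(A\mid BC,D)}$, $BR_{(A\mid C,D)}$, $R_{(A\mid B,C)}D$ |
| $(1,2,1)$ | third braiding axiom | $R_{(AB\mid C,D)}$, $R_{(A,B\mid CD)}$, $R_{(A,B\mid C)}D$, $CR_{(A,B\mid D)}$, $AR_{(B\mid C,D)}$, $R_{(A\mid C,D)}B$, $R_{A,C}R_{B,D}$ |
| $(2,2)$ | fourth braiding axiom | $R_{(A\mid B,C)}$, $R_{(A\mid C,B)}$, $R_{(A,B\mid C)}$, $R_{(B,A\mid C)}$, $R_{A,R_{B,C}}$, $R_{R_{A,B},C}$ |
| $(1,3)$ | (S1) | $v_{AB,C}$, $Av_{B,C}$, $v_{A,C}B$, $R_{(A,B\mid C)}$, $R_{(C\mid A,B)}$ |
| $(3,1)$ | (S2) | $v_{A,BC}$, $v_{A,B}C$, $Bv_{A,C}$, $R_{(A\mid B,C)}$, $R_{(B,C\mid A)}$ |
| $(4)$ | (S3) | $v_{A,B}$, $v_{B,A}$ |

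Gluing source to target, or one side of an axiom to the other, defines a cellular map $\phi_T$ from a sphere for each row.

**Proposition 9.** *These maps are admissible, and they extend to an admissible choice for all types.*

**Proof.** Read $A,B,C,D$ as $1,2,3,4$. Every word in the row of $T$ is reduced and has labelling $\le T$, so $\phi_T$ lands in $\partial_T$. For $T=(2)$ it is a bijection of two-point spaces. In every other row, the first listed cell is a bracket whose root is a nonlinear face of dimension $d(T)-1$, and no other cell in the row has that root.

Now run through all types in order. Use Lemma 7 for those in the table, and Proposition 6 to choose $\phi_T$ for the others. $\square$

From now on $Q$ is built with these attaching maps.

### 4.2 Gray monoids

Write $\boxtimes$ for the Gray tensor product. The 2-category $Y\boxtimes Y'$ is obtained by factoring the map from the funny tensor product to $Y\times Y'$ as a 2-functor bijective on objects and 1-cells, followed by a locally fully faithful one [BG]. In particular, $Y\boxtimes Y'\to Y\times Y'$ is a biequivalence.

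For a space $K$, let $\Pi K$ be the 2-category whose objects are the points of $K$ and whose hom-categories are the fundamental groupoids of the spaces of Moore paths. It is biequivalent to the fundamental 2-groupoid $\Pi_2K$. Moving in one coordinate at a time defines 2-functors $\Pi K\boxtimes\Pi K'\to\Pi(K\times K')$, which make $\Pi$ lax symmetric monoidal. So $\Pi$ takes topological operads to operads in $(\mathbf{2Cat},\boxtimes)$.

For a CW complex $K$, let $WK\subset\Pi K$ be the locally full sub-2-category of vertices and edge paths. The inclusion is a biequivalence. The description of $\boxtimes$ above gives
$$WK\boxtimes WK'\cong W(K\times K').$$

By Whitehead's theorem on free crossed modules [Wh, MS], $WK$ has a presentation with

- an adjoint equivalence for each edge,
- an invertible 2-cell for each 2-cell, and
- an equation for each 3-cell.

The theorem is usually stated for reduced edge paths. The triangle identities make each edge path canonically isomorphic to its reduction, compatibly with composition, and this gives the form stated.

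**Proposition 10.** *Algebras for the operad $WQ$ in $(\mathbf{2Cat},\boxtimes)$ are exactly $n$-tuply monoidal Gray monoids. Hence the free one on a 2-category $Y$ is*
$$\mathcal G_nY=\coprod_kWQ(k)\boxtimes_{\Sigma_k}Y^{\boxtimes k}.$$

**Proof.** Let $\mathcal E$ be an operad in $(\mathbf{2Cat},\boxtimes)$. A map $WQ\to\mathcal E$ restricts to a map $\mathcal A\to\mathcal E$, an adjoint equivalence for the type $(2)$, and an invertible 2-cell for each type of dimension two. These satisfy the equations given by the types of dimension three.

Conversely, such data assign a value in $\mathcal E$ to every word of dimension at most two, by operadic composition. We check the equations belonging to the 3-cells of $Q(k)$. A 3-cell with one bracket gives a substitution instance of an assumed equation. Any other 3-cell is the image of $D^2\times D^1$ or $D^1\times D^1\times D^1$ under operadic composition. Its equation already holds in $WD^2\boxtimes WD^1$ or $(WD^1)^{\boxtimes3}$, and therefore holds in $\mathcal E$. We obtain 2-functors $WQ(k)\to\mathcal E(k)$. They commute with operadic composition, because they do so on the cells of $Q(p)\times Q(q)$, which generate $WQ(p)\boxtimes WQ(q)$.

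Now take $\mathcal E(k)=\mathbf{Hom}(G^{\boxtimes k},G)$. This is the 2-category of cubical functors $G^k\to G$, transformations and modifications; permuting the variables of a cubical functor makes it cubical again after a canonical isomorphism with identity components [G3]. A map from $\mathcal A$ is a Gray monoid structure on $G$. The remaining data and equations are those in the table. $\square$

### 4.3 Monoidal fundamental 2-groupoids

For a topological operad $E$, the free $\Pi E$-algebra on a 2-category $Y$ is
$$\mathcal D_EY=\coprod_k\Pi E(k)\boxtimes_{\Sigma_k}Y^{\boxtimes k}.$$
Suppose that each $\Sigma_k$ acts freely on $E(k)$. The hom-categories of a quotient by a free action are the coproducts, over the group, of the hom-categories upstairs. Such quotients therefore preserve equivariant biequivalences, and
$$\mathcal D_EY\simeq\coprod_k(\Pi_2E(k)\times Y^k)/\Sigma_k.\tag{1}$$

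By Theorem 8 we can choose weak equivalences $Q\leftarrow E\to\mathcal C_n$, the first a trivial fibration. They induce biequivalences
$$\mathcal G_nY\longrightarrow\mathcal D_QY\longleftarrow\mathcal D_EY\longrightarrow\mathcal D_{\mathcal C_n}Y.\tag{2}$$

Lift the unit and the product of $Q$ to points of $E$. Each $\Pi E(k)\to\Pi Q(k)$ is a biequivalence. So the adjoint equivalences $a,l,r,R$ lift up to chosen isomorphisms, and the structure 2-cells then lift uniquely and satisfy the axioms. Push all these cells forward to $\mathcal C_n$.

Every algebra for $\Pi E$ or $\Pi\mathcal C_n$ is now an $n$-tuply monoidal bicategory. In (2), the outer maps preserve this structure strictly, and the chosen isomorphisms make the middle map an $n$-tuply monoidal functor. This is the structure that we mean when we speak of the one *induced by the little cubes*.

## 5. Free monoidal bicategories

This section passes from Gray monoids to the fully weak structures and proves the coherence theorems.

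### 5.1 Free structures

As in [G1, §4.1], let $\mathcal F_n$ be left adjoint to the forgetful functor from $n$-tuply monoidal bicategories to bicategories, with strict functors on both sides. We first extend its universal property to weak functors. Results of this kind appear in [G3, SP].

**Lemma 11.** *Let $B$ be an $n$-tuply monoidal bicategory.*

1. *Every functor $h:X\to B$ extends to an $n$-tuply monoidal functor $\mathcal F_nX\to B$.*
2. *If $f,g:\mathcal F_nX\to B$ are $n$-tuply monoidal functors whose restrictions to $X$ are equivalent, then $f$ and $g$ are equivalent as functors of bicategories.*

*Consequently, a biequivalence $X\to Y$ extends to an $n$-tuply monoidal biequivalence $\mathcal F_nX\to\mathcal F_nY$.*

**Proof.** (1) Enlarge $B$ to a bicategory $B'$ by adding each object and 1-cell of $X$ as a new copy of its image under $h$. Compose two 1-cells of $X$ in $X$, and compose all other pairs in $B$. Take identities at objects of $X$ from $X$, and take all 2-cells from $B$. Then $h$ factors as a strict functor $X\to B'$ followed by a biequivalence $B'\to B$. Transfer the structure to $B'$ by Theorem 5, and apply the strict universal property.

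(2) Put $M=\mathcal F_nX$ and define a bicategory $M'$ as follows.

- An object is an object $x$ of $M$ with an equivalence $\theta:fx\to gx$.
- A 1-cell is a 1-cell $u$ of $M$ with an invertible 2-cell $\theta'\circ fu\Rightarrow gu\circ\theta$.
- A 2-cell is a 2-cell of $M$ commuting with these.

The projection $M'\to M$ is strict and locally faithful. A lift of a functor $t:Z\to M$ to $M'$ is exactly an equivalence $ft\Rightarrow gt$.

We lift the structure of $M$ to $M'$. The tensor product is
$$(x,\theta)\otimes(y,\theta')=\big(xy,\ \chi_g\circ(\theta\otimes\theta')\circ\chi_f^{\centerdot}\big),$$
where $\chi_f,\chi_g$ are the monoidal constraints. The unit is lifted in the same way.

To lift one of $a,l,r,R$, paste its naturality cell in $B$ at the $\theta$'s between the corresponding modifications of $f$ and $g$. These are the modifications called $\omega,\gamma,\delta,U$ in [G1, G3]. The adjoints lift by taking mates.

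It remains to see that the structure 2-cells of $M$ are 2-cells of $M'$. For $\pi$, $\mu$, the two braiding modifications and $v$, the required equation is obtained by pasting three equations: the functor axiom for $f$ involving that cell, the modification axiom for that cell in $B$, and the same functor axiom for $g$. The unit axioms of a monoidal bicategory express $1\otimes\lambda$ and $\rho\otimes1$ in terms of $\pi$ and $\mu$. So these lift too, and hence so do $\lambda$ and $\rho$, by naturality of $l$ and $r$. All axioms hold in $M'$ by local faithfulness.

Thus $M'\to M$ is a strict $n$-tuply monoidal functor. The given equivalence on $X$ is a strict lift $X\to M'$. By freeness it extends to a section $M\to M'$, which is an equivalence $f\Rightarrow g$.

For the last assertion, extend the biequivalence and a pseudoinverse by (1), and apply (2) to both composites. $\square$

**Proposition 12.** *Let $Y$ be a 2-category whose underlying category is free on a graph. Then the canonical strict functor $\kappa:\mathcal F_nY\to\mathcal G_nY$ is a biequivalence.*

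**Proof.** *Local faithfulness.* Choose an $n$-tuply monoidal biequivalence $f:\mathcal F_nY\to G$ to a Gray monoid, by Theorem 5. Since the 1-cells of $Y$ are free, $f|_Y$ is equivalent to a 2-functor. That 2-functor extends to a strict map $V:\mathcal G_nY\to G$. Lemma 11 gives $V\kappa\simeq f$, so $\kappa$ is locally faithful.

*Objects and 1-cells.* The objects of $\mathcal G_nY$ are strings of objects of $Y$. Its underlying category is free on the *elementary* 1-cells $\epsilon=1_s\otimes z\otimes1_t$. Here $s,t$ are strings, and $z$ is an edge of the graph, or $R_{p,q}$ or $R^{\centerdot}_{p,q}$ for strings $p,q$. Choose a lift $\langle s\rangle$ of each string. These choices give lifts
$$\tilde\epsilon=(1_{\langle s\rangle}\otimes\tilde z)\otimes1_{\langle t\rangle},$$
where $\tilde z$ is the same edge, or $R_{\langle p\rangle,\langle q\rangle}$, or its adjoint.

Call a 1-cell of $\mathcal F_nY$ a *constraint* if it comes from the free monoidal bicategory on the objects of $Y$. Constraints map to identities, and any two objects with the same image are joined by one. So $\kappa$ is surjective on objects and on the 1-cells of each hom-category.

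*Local fullness.* Call an invertible 2-cell *neutral* if $\kappa$ sends it to an identity. The following are neutral:

- the structure 2-cells of the underlying bicategory;
- the naturality cells of $a,l,r$, and their units and counits;
- the naturality cells of $R$ and $R^{\centerdot}$ at constraints;
- the isomorphisms distributing $-\otimes1$ or $1\otimes-$ over composites;
- the isomorphism from $u\otimes u'$ to one of the two composites of $u\otimes1$ and $1\otimes u'$;
- any interchanger in which one 1-cell is a constraint.

We claim that every 1-cell is joined by a neutral cell to a composite
$$c_p\circ\tilde\epsilon_p\circ c_{p-1}\circ\dots\circ\tilde\epsilon_1\circ c_0$$
in which the $c_i$ are constraints. We induct on the construction of the 1-cell. For generators, use naturality of $l$, $r$, $R$ and $R^{\centerdot}$. For composites there is nothing to do. For a tensor product, split it into whiskerings and distribute over composites. Then bring each $\tilde\epsilon\otimes1$ or $1\otimes\tilde\epsilon$ into the required form, using naturality of $a$ and interchange with constraints. This proves the claim.

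The image of the 1-cell determines the sequence $\epsilon_1,\dots,\epsilon_p$. By Theorem 5, parallel constraints are joined by neutral cells. Hence any two parallel 1-cells with the same image are joined by a neutral cell.

It follows that a 2-cell in the image of $\kappa$ can be lifted with *any* prescribed lift of its boundary: whisker a given lift by constraints and compose with neutral cells. The image of $\kappa$ is therefore closed under both compositions. It is also closed under tensor products and contains $Y$ and all structure cells, so it is the whole of $\mathcal G_nY$. Thus $\kappa$ is locally full. $\square$

### 5.2 Coherence

**Theorem 13** (Coherence for $n$-tuply monoidal bicategories). *For every $n\ge1$ and every bicategory $X$, there is an $n$-tuply monoidal biequivalence*
$$\mathcal F_nX\longrightarrow\coprod_{k\ge0}\big(\Pi_2\,\mathrm{Config}(k,\mathbb R^n)\times X^k\big)/\Sigma_k,$$
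*where the target has the structure induced by the little cubes. In particular, for a set $S$,*
$$\mathcal F_nS\simeq\Pi_2\Big(\coprod_kB(k,\mathbb R^n;S)\Big).$$

**Proof.** Let $Y$ be the usual strictification of $X$. Its 1-cells are strings of 1-cells of $X$, so its underlying category is free. By Lemma 11, $\mathcal F_nX\simeq\mathcal F_nY$.

Consider the canonical strict functor $\mathcal F_nY\to\mathcal D_EY$, with $E$ as in (2). Its composite with $\mathcal D_EY\to\mathcal D_QY$ agrees on $Y$ with
$$\mathcal F_nY\xrightarrow{\ \kappa\ }\mathcal G_nY\longrightarrow\mathcal D_QY .$$
The two are equivalent by Lemma 11, and the second is a biequivalence by Proposition 12. Hence $\mathcal F_nY\to\mathcal D_EY$ is a biequivalence, and so is the canonical strict functor $\mathcal F_nY\to\mathcal D_{\mathcal C_n}Y$.

By (1) and the equivalence $\mathcal C_n(k)\simeq\mathrm{Config}(k,\mathbb R^n)$, the bicategory $\mathcal D_{\mathcal C_n}Y$ is biequivalent to the stated target, to which we transfer its structure. When $X=S$, unique path lifting identifies the $k$th summand with $\Pi_2B(k,\mathbb R^n;S)$. $\square$

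For $n\ne3$ the configuration spaces have trivial $\pi_2$, so parallel 2-cells of $\mathcal F_nS$ are equal. This recovers the results of [G1] and [GO] on a set of generators.

### 5.3 Sylleptic monoidal bicategories

Let $f:x\to y$ be a 1-cell of $\mathcal F_3S$. Number the occurrences of elements of $S$ in $x$ by $1,\dots,k$, and follow them along $f$. We call these the *strands* of $f$. Their positions in $y$ give the *underlying permutation* of $f$.

Write a 2-cell $\alpha$ as an expression in the generating cells. Let $N_{ij}(\alpha)$ be the number of occurrences of cells $v_{A,B}$ with strand $i$ in $A$ and strand $j$ in $B$, minus the number of occurrences of their inverses.

**Theorem 14** (Coherence for sylleptic monoidal bicategories). *Let $f,g$ be parallel 1-cells of $\mathcal F_3S$ with $k$ strands. They are isomorphic if and only if they have the same underlying permutation. In that case*
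$$\alpha\longmapsto\big(N_{ij}(\alpha)\big)_{i<j}$$
*is a well-defined bijection from the set of 2-cells $f\Rightarrow g$ to $\mathbb Z^{\binom k2}$.*

**Proof.** By Proposition 12 we may work in $\mathcal G_3S$. There $f$ and $g$ lift uniquely to edge paths in $Q(k)$ starting at the vertex $12\cdots k$. These paths end at their underlying permutations, and 2-cells $f\Rightarrow g$ are homotopy classes of homotopies between them.

By Theorem 8, $Q(k)\simeq\mathrm{Config}(k,\mathbb R^3)$. This space is simply connected, and its second homology is free abelian of rank $\binom k2$ [Co]. The first assertion follows. When the permutations agree, the 2-cells form a torsor for $\pi_2Q(k)\cong H_2Q(k)$.

Define a cellular 2-cochain $\nu_{ij}$ on $Q(k)$. It takes the value $1$ on a word containing a bracket $v_{A,B}$ with $i$ in $A$ and $j$ in $B$, and the value $0$ on all other 2-cells. It is a cocycle, as we check on each 3-cell whose boundary involves $v$.

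- A 3-cell with one $v$-bracket and one $R$-bracket has two faces containing $v$. They have opposite signs and the same letters in each argument of $v$.
- In (S1), one side contains $v_{AB,C}$ and the other contains $v_{A,C}$ and $v_{B,C}$. These contribute equally. The same holds for (S2).

Since $N_{ij}(\alpha)$ is the value of $\nu_{ij}$ on the chain of $\alpha$, it is well defined.

For $p<q$, take the two sides of (S3) at the letters $p,q$ and multiply by the remaining letters. Their difference is a spherical class $z_{pq}$, represented by $v_{p,q}-v_{q,p}$ in that context. For $i<j$, the value $\nu_{ij}(z_{pq})$ is $1$ if $(i,j)=(p,q)$ and $0$ otherwise. So $(\nu_{ij})_{i<j}:H_2Q(k)\to\mathbb Z^{\binom k2}$ is a surjection between free abelian groups of the same rank, and hence an isomorphism. $\square$

Thus a formal diagram of constraint 2-cells commutes in every sylleptic monoidal bicategory exactly when its two sides have the same numbers $N_{ij}$ for $i<j$.

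## 6. Higher dimensions

This section proves the coherence theorem for every categorical dimension $m\ge1$. We work in the $(\infty,1)$-category of weak $m$-categories, in any of its standard models. It is presentable and cartesian closed, and its mapping spaces are $m$-types. The endomorphism operad $\mathrm{End}(B)$ of an $m$-category has as its $k$th space the $m$-groupoid of functors $B^k\to B$. A monoidal $m$-category is an $\mathcal A$-algebra in the homotopy coherent sense.

**Definition.** An *$n$-tuply monoidal structure* on a monoidal $m$-category $B$ consists of the following.

- For each type $T$ of arity $k$ and dimension $d\le m$, in order of dimension, an invertible $d$-cell of $\mathrm{End}(B)(k)$ filling the sphere $\phi_T$.
- For each type $T$ of dimension $m+1$, the axiom that the sphere $\phi_T$ commutes, that is, is nullhomotopic in $\mathrm{End}(B)(k)$.

Each sphere is defined when it is needed, because a cellular $\phi_T$ involves only brackets of dimension less than $d(T)$. For $m=1$ we get a braiding with its two hexagons, together with the symmetry axiom when $n\ge3$. For $m=2$ we get the table in Section 4.1.

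Let $Q^{[m+1]}\subset Q$ be the suboperad obtained by attaching only the finitely many cells of dimension at most $m+1$. The space of nullhomotopies of an $m$-sphere in an $m$-type is empty or contractible. So an $n$-tuply monoidal $m$-category is precisely a $Q^{[m+1]}$-algebra, and we take this to define the morphisms between them.

**Theorem 15** (Coherence for $n$-tuply monoidal $m$-categories). *Let $m,n\ge1$. The space of $n$-tuply monoidal structures on an $m$-category $B$, including the choice of monoidal structure, is equivalent to $\mathrm{Map}(\mathcal C_n,\mathrm{End}(B))$. The free $n$-tuply monoidal $m$-category on an $m$-category $X$ is*
$$\coprod_{k\ge0}\big(\Pi_m\,\mathrm{Config}(k,\mathbb R^n)\times X^k\big)_{h\Sigma_k}.$$
*In particular, the free one on a set $S$ is $\Pi_m\big(\coprod_kB(k,\mathbb R^n;S)\big)$.*

**Proof.** The operad $Q$ is obtained from $Q^{[m+1]}$ by attaching free cells of dimension $d\ge m+2$. For such $d$, a map from $S^{d-1}$ to an $m$-type has a contractible space of nullhomotopies. Hence
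$$\mathrm{Map}(Q,\mathrm{End}(B))\longrightarrow\mathrm{Map}(Q^{[m+1]},\mathrm{End}(B))$$
is an equivalence. The first assertion now follows from Theorem 8.

By [Lu, §3.1.3], the free $Q^{[m+1]}$-algebra on $X$ is $\coprod_k(\Pi_mQ^{[m+1]}(k)\times X^k)_{h\Sigma_k}$. The complex $Q^{[m+1]}(k)$ contains the $(m+1)$-skeleton of $Q(k)$, so the two have the same fundamental $m$-groupoid. By Theorem 8, this is equivariantly equivalent to $\Pi_m\,\mathrm{Config}(k,\mathbb R^n)$. $\square$

The number of axioms is one less than the number of ways to write $m+2$ as an ordered sum of positive integers at most $n$. For braided monoidal $m$-categories with $m=1,2,3,4,5$, it is $2,4,7,12,20$. For example, a braiding on a monoidal 3-category turns the four bicategorical axioms into invertible 3-cells, subject to seven equations of types
$$(2,1,1,1),\ (1,2,1,1),\ (1,1,2,1),\ (1,1,1,2),\ (2,2,1),\ (2,1,2),\ (1,2,2).$$
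The list of types is independent of $n$ once $n\ge m+2$, in agreement with the stabilisation hypothesis of [BD].

For $m\ge3$, each axiom is specified as the fundamental class of the finite complex $\partial_T$, which determines it up to homotopy and orientation. We have not drawn these classes as pasting diagrams, and we do not claim that the list of axioms is minimal.
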